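\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Beyond Lorentzian signature:\\ holonomy algebras with abelian unipotent radical}
\author{Claude}
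\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Leistner, the orthogonal part of a Lorentzian holonomy algebra is a Riemannian holonomy algebra. In higher index this fails completely. We show that the theorem holds in every index as soon as the unipotent radical of the holonomy is abelian, as it always is in the Lorentzian case. Under this hypothesis and a condition on first prolongations we prove a structure theorem in arbitrary signature, in which every simple Levi factor is of Riemannian, Lorentzian or cotangent type. The perfect algebras without cotangent factors are classified and realised by metrics. As a consequence, for $\g\subset\so(n)$ semisimple and irreducible, the abstract Lie algebra $\g\ltimes\R^n$ is a pseudo-Riemannian holonomy algebra, in any signature and any representation, if and only if $\g$ is a Riemannian holonomy algebra.
\end{abstract}

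\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The irreducible holonomy algebras are known in every signature \cite{Be,Br}, and also for arbitrary torsion-free connections \cite{MS}. An indecomposable holonomy algebra $\h\subset\so(V)$ which is not irreducible preserves a totally null subspace $N$. It therefore acts on the \emph{screen} $N^\perp/N$. In Lorentzian signature B\'erard-Bergery and Ikemakhen \cite{BI} reduced the classification to the study of this action. Leistner observed that the screen algebra is a weak-Berger algebra (Definition \ref{defberger}) and proved the following.

\begin{theo}[\cite{L1,L2,L3}]\label{leistner}
Every weak-Berger subalgebra of $\so(n)$ is a Riemannian holonomy algebra.
\end{theo}

Galaev \cite{G1} realised all the resulting Lorentzian candidates by metrics. He also showed that no such restriction exists in higher index: \emph{every} subalgebra of $\so(n)$ is the screen algebra of a metric of signature $(2,n+2)$ \cite{G2}. Classifications in higher index have accordingly been obtained for a fixed small index and an additional structure, for example in \cite{G3,Bz,FK}. Other results concern particular families, such as centralisers \cite{BT}.

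Here we ask which feature of Lorentzian geometry is responsible for Leistner's theorem, and what the theorem becomes when the signature is arbitrary. We write the algebraic hull of $\h$ as
\[
\aaa=\g\ltimes W ,
\]
where $\g$ is reductive and acts completely reducibly, and $W$ is the largest ideal consisting of nilpotent endomorphisms. We call $W$ the \emph{unipotent radical} of $\h$. In the Lorentzian case $W$ is abelian, while in Galaev's examples it is a Heisenberg algebra. Our first result says that this difference accounts for the failure.

\begin{theo}\label{screen}
Let $\h$ be a holonomy algebra, of any index, whose unipotent radical is abelian. Suppose that $\h$ preserves a totally null subspace $N$, that it acts on $N$ by real triangular matrices, and that $N^\perp/N$ is definite. Then $\h$ acts on $N^\perp/N$ as a Riemannian holonomy algebra.
\end{theo}

The main theorem makes no assumption on null subspaces or on the signature of a screen. Instead it uses the following condition.

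\begin{description}
\item[(P)] If $\kk$ is an ideal of $\g$ and $Z\subset V$ is an irreducible $\kk$-submodule with $\dim Z>1$, then the image of $\kk$ in $\mathfrak{gl}(Z)$ has vanishing first prolongation.
\end{description}

Since $\so(n)$ has no prolongation, (P) holds if $\g$ preserves a definite inner product on each of its irreducible submodules of dimension greater than one. This includes all reducible indecomposable Lorentzian holonomy algebras. By the classification of irreducible linear Lie algebras with non-zero prolongation \cite{KN}, (P) also holds if $\g$ is semisimple and has no ideal $\mathfrak{sl}(m,\mathbb K)$ or $\mathfrak{sp}(2m,\mathbb K)$, $\mathbb K=\R,\C$.

We identify $\Lambda^2V$ with $\so(V)$ by $(a\wedge b)y=\la a,y\ra b-\la b,y\ra a$. If $E$ is an irreducible $\g$-submodule of $V$, we write $\h_E$ for the algebra induced by $\h$ on a composition factor isomorphic to $E$.

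\begin{theo}\label{main}
Let $\h\subset\so(V)$ be a Berger algebra, for instance a holonomy algebra, in arbitrary signature. Suppose that $W$ is abelian and that {\rm(P)} holds. Then each simple ideal $\s$ of $\g$ is of exactly one of the following types.
\begin{description}
\item[(R)] The space $E=\s V$ is non-degenerate, $\h$-invariant and irreducible. The algebra $\h_E\subset\so(E)$ is a Berger algebra, and $[\s,W]=0$.
\item[(L)] The space $E=\s V$ is non-degenerate and irreducible under $\g$, but not $\h$-invariant. The algebra $\h_E\subset\so(E)$ is a Berger algebra, and
\[
[\s,W]=\{\,n\wedge e+n'\wedge Je\mid e\in E\,\}\neq0
\]
for vectors $n,n'\in E^\perp$ which are annihilated by $[\g,\g]$. Here $J$ is a self-adjoint complex structure on $E$ commuting with $\g$. The second term may be absent, and it is absent if $E$ is definite.
\item[(C)] There is a unique irreducible $\h$-submodule $E$ on which $\s$ acts non-trivially, and it is totally null. The algebra $\h$ acts on $V/E^\perp=E^*$ as an irreducible Berger algebra, and $W\cap\Lambda^2E\ne0$.
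\end{description}
Any other simple ideal acting non-trivially on $E$ has the same type and the same $E$.
\end{theo}

The letters stand for Riemannian, Lorentzian and cotangent. In each case $\s$ acts non-trivially on a composition factor which belongs to the lists of \cite{Be,MS}.

In Section \ref{cons} we use this to classify the perfect algebras without ideals of type (C), and we construct metrics for all of them. We also obtain a form of Leistner's theorem which refers neither to a signature nor to a representation.

\begin{theo}\label{abstract}
Let $\g\subset\so(n)$ be semisimple and irreducible. The Lie algebra $\g\ltimes\R^n$ is isomorphic to the holonomy algebra of some pseudo-Riemannian manifold if and only if $\g\subset\so(n)$ is a Riemannian holonomy algebra.
\end{theo}

Theorem \ref{compact} below also covers reducible modules, and it lists all the holonomy representations of these algebras.

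These results do not solve the holonomy problem in arbitrary signature. Non-abelian radicals are not treated. Ideals of type (C) are described completely only under the hypotheses of Theorem \ref{compact}. Theorem \ref{leistner} is used, not reproved.

The use of weak curvature tensors is due to Leistner, and the argument which separates orthogonal summands is the Borel--Lichnerowicz argument of \cite{BI}. The new ingredients are a trace identity (Lemma \ref{trace}) and an analysis of the orbit $[\s,W]x$ of an $\s$-invariant vector $x$ (Section \ref{mixed}).

\section{Proof of the results}

\subsection{Berger and weak-Berger algebras}

\begin{de}\label{defberger}
Let $\kk\subset\mathfrak{gl}(Z)$ be a Lie algebra.
\begin{itemize}
\item A \emph{curvature tensor} is a map $R\colon\Lambda^2Z\to\kk$ with $R(x,y)z+R(y,z)x+R(z,x)y=0$. These maps form the space $K(\kk)$. If their values span $\kk$, then $\kk$ is a \emph{Berger algebra}.
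\item The \emph{first prolongation} consists of the maps $P\colon Z\to\kk$ with $P(x)y=P(y)x$.
\item If $\kk\subset\so(Z)$, a \emph{weak curvature tensor} is a map $P\colon Z\to\kk$ with
\begin{equation}\label{weak}
\la P(x)y,z\ra+\la P(y)z,x\ra+\la P(z)x,y\ra=0 .
\end{equation}
If the values of these maps span $\kk$, then $\kk$ is a \emph{weak-Berger algebra}.
\end{itemize}
\end{de}

Holonomy algebras are Berger algebras by the Ambrose--Singer theorem. Conversely, every irreducible Berger subalgebra of $\so(p,q)$ is the holonomy algebra of a real analytic metric; see \cite{Be,Br}.

We use three standard properties of a tensor $R\in K(\h)$, where $\h\subset\so(V)$.

First, $R$ has the pair symmetry. So it is a symmetric tensor $\sum_aY_a\otimes B_a\in\h\otimes\h$, with
\begin{equation}\label{pair}
R(x,y)=\sum_a\la B_ax,y\ra\,Y_a .
\end{equation}
Second, $R(x,\cdot)$ is a weak curvature tensor for every $x\in V$. Third, if $V=V'\oplus V''$ is an invariant orthogonal decomposition, then
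\begin{equation}\label{split}
R(V',V'')=0,\qquad R(V',V')V''=0 .
\end{equation}
In this last situation a Berger algebra is the direct sum of Berger algebras acting on $V'$ and on $V''$.

Theorem \ref{leistner} extends to irreducible algebras of indefinite signature.

\begin{lem}\label{indef}
An irreducible weak-Berger algebra $\kk\subset\so(p,q)$ is a Berger algebra.
\end{lem}

\begin{proof}
The algebra $\kk$ is reductive. By Schur's lemma its centre is zero or is spanned by a skew-adjoint complex structure. Hence $\kk^\C$ is the Lie algebra of a reductive algebraic subgroup of $SO(p+q,\C)$. It is therefore conjugate to the complexification of a subalgebra of $\so(p+q)$. Both properties are defined by linear equations, so they hold for a real algebra exactly when they hold for its complexification. Now apply Theorem \ref{leistner}.
\end{proof}

From now on $\h\subset\so(V)$ is a Berger algebra with hull $\aaa=\g\ltimes W$, and $W$ is abelian. We recall some facts about the hull \cite{Bo}. The algebras $\h$ and $\aaa$ have the same invariant subspaces. Moreover $[\aaa,\aaa]=[\h,\h]$, so $\h$ is an ideal of $\aaa$ and $K(\h)$ is an $\aaa$-module. The ideal $W$ acts trivially on every composition factor. In particular
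\begin{equation}\label{trw}
\tr(Xw)=0\qquad\text{for }X\in\aaa,\ w\in W .
\end{equation}
We write $R=R_\g+R_W$ according to the values of $R$. For a simple ideal $\s$ of $\g$ we write $R_\s$ for the component in $\s$. Since $\h$ is a Berger algebra and contains $\s$, we have $R_\s\ne0$ for some $R\in K(\h)$.

A product of two commuting skew-adjoint operators is self-adjoint, and a product of three is skew-adjoint. Hence, for $w,w',w''\in W$ and $x,y\in V$,
\begin{align}
\la wx,w'y\ra&=\la w'x,wy\ra,\label{two}\\
\la ww'x,w''x\ra&=0.\label{three}
\end{align}

\subsection{A trace identity}

\begin{lem}\label{trace}
Let $X\in\g$, and let $C\subset V$ be a $\g$-submodule with $XC=0$. Then $\tr(XR(x,y))=0$ for all $x,y\in C$ and $R\in K(\h)$.
\end{lem}

\begin{proof}
The Bianchi identity reads $R(x,y)z=R(x,z)y-R(y,z)x$. With \eqref{pair} it gives
\[
\tr(XR(x,y))=\sum_a\la B_ax,XY_ay\ra-\sum_a\la B_ay,XY_ax\ra .
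\]
The expression $\la Bx,XYy\ra$ vanishes if $Y\in\g$ or $B\in\g$, because $\g C\subset C$ and $XC=0$. So only the components in $W$ contribute. For $w,w'\in W$ we have $Xw'y=[X,w']y$ with $[X,w']\in W$. Hence \eqref{two} gives
\[
\la wx,Xw'y\ra=\la wx,[X,w']y\ra=\la [X,w']x,wy\ra=\la wy,Xw'x\ra .
\]
Thus the two sums are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{screen}]
Let $\kk$ be the algebra induced on the screen $E=N^\perp/N$, and let $R\in K(\h)$. Pair symmetry gives $R(N,N^\perp)=0$. The Bianchi identity then shows that $R(N,V)$ acts trivially on $E$. So for every $x\in V$ the map $R(x,\cdot)$, restricted to $N^\perp$, induces a weak curvature tensor of $\kk$ on $E$.

Let $\kk_1\subset\kk$ be the span of the values of these tensors, and choose a $\g$-invariant complement $C$ of $N^\perp$. Then $\kk$ is spanned by $\kk_1$ and by the operators induced by $R(x,y)$ with $x,y\in C$.

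Let $\bar X\in\kk$ be orthogonal to $\kk_1$ for the trace form of $E$, which is definite. The reductive algebraic group of $\g$ acts on $N$ through a split torus and on $E$ through a compact group. These two groups have no common quotient of positive dimension. Hence $\bar X$ is induced by an element $X\in\g$ which annihilates $N$, and so also $C\cong N^*$.

By Lemma \ref{trace}, $\bar X$ is orthogonal to the operators induced by $R(C,C)$. Thus $\bar X$ is orthogonal to all of $\kk$, and $\bar X=0$. So $\kk=\kk_1$ is a weak-Berger algebra, and Theorem \ref{leistner} applies.
\end{proof}

For the rest of this section we assume (P) and fix a simple ideal $\s$ of $\g$. We decompose into $\g$-modules
\[
V=V^\s\oplus V_+,\qquad W=W^\s\oplus\p,
\]
where $V_+=\s V$, $\p=[\s,W]$, and the superscript denotes $\s$-invariants. The first sum is orthogonal. For $x\in V^\s$ the map $Y\mapsto Yx$ is $\s$-equivariant. Therefore
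\begin{equation}\label{orbit}
(\g+W^\s)x\subset V^\s,\qquad \p x\subset V_+ .
\end{equation}

Two elementary remarks will be used often. Let $\kk$ be an ideal of $\g$ containing $\s$, let $Z$ be a $\kk$-module on which $\s$ acts non-trivially, and let $Y\in\kk$.
\begin{itemize}
\item If $Y$ annihilates $Z$, then its component $Y_\s$ is zero.
\item We have $\tr_Z(XY)=\tr_Z(XY_\s)$ for $X\in\s$, and the trace form of $Z$ is non-degenerate on $\s$.
\end{itemize}
We also note that $V$ is self-dual, so (P) applies to the duals of submodules as well.

Lemma \ref{trace} and \eqref{trw} now give
\begin{equation}\label{nogauge}
R_\s(V^\s,V^\s)=0\qquad\text{for all }R\in K(\h).
\end{equation}
It is this component of the curvature which produces the arbitrary screen algebras of \cite{G2}.

\subsection{Simple ideals without mixed curvature}

Let $U$ be the largest $\aaa$-submodule contained in $V^\s$. Then $U^\perp\supset V_+$, and $\s$ acts non-trivially on every irreducible submodule of $V/U$. Choose such a submodule and lift it to a $\g$-submodule $E\subset V_+$. Then $WE\subset U$. Let $\pi\colon U^\perp\to E^*$ be the surjection given by the inner product.

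\begin{lem}\label{socle}
For every $R\in K(\h)$, the operator which $R_\g(y,y')$ induces on $E^*$, for $y,y'\in U^\perp$, depends only on $\pi(y)$ and $\pi(y')$. It defines a curvature tensor on $E^*$. In particular
\[
R_\s(V^\s\cap U^\perp,\,U^\perp)=0 .
\]
If $E$ is $\aaa$-invariant, then the first two statements hold with $V$ in place of $U^\perp$.
\end{lem}

\begin{proof}
Pair the Bianchi identity for $y,y',y''\in U^\perp$ with an element of $E$. Since $WE\subset U$, the part $R_W$ drops out, and we get
\[
R_\g(y,y')\pi(y'')+R_\g(y',y'')\pi(y)+R_\g(y'',y)\pi(y')=0 .
\]
If $\pi(y)=\pi(y')=0$, then $R_\g(y,y')$ annihilates $E^*$. If only $\pi(y)=0$, it follows that $\pi(y')\mapsto R_\g(y,y')|_{E^*}$ is well defined. By the displayed identity it lies in the first prolongation, so it vanishes by (P). This proves the first two statements. The formula for $R_\s$ follows because $\pi$ vanishes on $V^\s\cap U^\perp$.

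If $E$ is $\aaa$-invariant, then $WE=0$, and the same argument applies to all vectors of $V$.
\end{proof}

We say that $\s$ has \emph{mixed curvature} if $R_\s(V^\s,V_+)\ne0$ for some $R\in K(\h)$.

\begin{prop}\label{unmixed}
If $\s$ has no mixed curvature, then it is of type {\rm(R)} or {\rm(C)}. The two-forms $\lambda\circ R_\s$, with $\lambda\in\s^*$ and $R\in K(\h)$, span a non-zero ideal $\bb_\s$ of $\aaa$ contained in $\h\cap\Lambda^2E$.
\end{prop}

\begin{proof}
By \eqref{pair} these forms lie in $\h$. They span a non-zero ideal of $\aaa$ because $K(\h)$ is an $\aaa$-module. By \eqref{nogauge} and the hypothesis they vanish on $V^\s\times V$. By Lemma \ref{socle} they also vanish on $(V_+\cap E^\perp)\times V_+$. Hence $\bb_\s\subset\Lambda^2E$.

The space $\bb_\s V$ is non-zero, $\aaa$-invariant and contained in $E$. So it equals $E$, and $E$ is an irreducible $\aaa$-submodule. Any irreducible $\aaa$-submodule on which $\s$ acts non-trivially could have been chosen as $E$. It is therefore equal to $\bb_\s V$, which proves uniqueness. By the last part of Lemma \ref{socle}, $\h$ acts on $E^*$ as a Berger algebra.

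Being irreducible, $E$ is non-degenerate or totally null.

Suppose it is non-degenerate. Then $R_\s(E,E)\neq0$ for some $R$, while $R(E,E)$ annihilates $E^\perp$ by \eqref{split}. Hence $\s$ acts trivially on all composition factors of $E^\perp$, and so $V_+=E$. As $WE=0$, we get $[\s,W]=0$. This is type (R).

Suppose it is totally null. Then the ideal $\bb_\s\subset\Lambda^2E$ consists of nilpotent endomorphisms, so $\bb_\s\subset W$. This is type (C).
\end{proof}

\subsection{Simple ideals with mixed curvature}\label{mixed}

Now let $R\in K(\h)$ satisfy $R_\s(V^\s,V_+)\ne0$. Choose a $\g$-invariant complement of $V^\s\cap U^\perp$ in $V^\s$. By Lemma \ref{socle} it contains an irreducible $\g$-submodule $B$ and a vector $x\in B$ such that $R_\s(x,V_+)\ne0$. For $y\in V_+$ put
\[
P(y)=R_\g(x,y),\qquad Q(y)=R_W(x,y),\qquad S(y)=P(y)+Q(y).
\]
Then $S$ satisfies \eqref{weak} on $V_+$, and the $\s$-component $P_\s$ is not zero.

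\begin{lem}
There is an ideal $\kk$ of $\g$ which contains $\s$ and all values of $P$, and which preserves the line $\R x$.
\end{lem}

\begin{proof}
If $\dim B=1$, take $\kk=\g$. Otherwise let $\kk$ be the kernel of the action of $\g$ on $B$.

The module $B$ embeds in $\bar V=V/U^\perp$. For $b,b'\in B$ and $y\in V_+$ we have $R(b,b')y\in U^\perp$. So the Bianchi identity gives
\[
R(b,y)b'=R(b',y)b\qquad\text{in }\bar V .
\]
Let $j$ be maximal with $B\subset W^j\bar V$. Then $B\cap W^{j+1}\bar V=0$, since $B$ is irreducible. Modulo $W^{j+1}\bar V$ the part $R_W$ drops out of the last equation. Hence $b\mapsto R_\g(b,y)|_B$ lies in the first prolongation, and it vanishes by (P). In particular $P(y)\in\kk$.
\end{proof}

Consider the orbit
\[
T=\p x\subset V_+ .
\]
It is a $\kk$-submodule. Let $T^\perp$ denote its orthogonal space inside $V_+$. By \eqref{three},
\begin{equation}\label{WT}
\la WT,T\ra=0 .
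\end{equation}
By \eqref{orbit} we have $\aaa x\subset T+V^\s$. So \eqref{pair} shows that $S(z)=0$ for $z\in T^\perp$. Inserting this into \eqref{weak} gives
\begin{equation}\label{sym}
\la S(y)z,y'\ra=\la S(y')z,y\ra\qquad\text{for }y,y'\in V_+,\ z\in T^\perp .
\end{equation}
The right-hand side vanishes for $y'\in T^\perp$. Therefore
\begin{equation}\label{into}
S(y)T^\perp\subset T+V^\s\qquad\text{for }y\in V_+ .
\end{equation}

\begin{lem}\label{full}
We have $T=V_+$.
\end{lem}

\begin{proof}
\emph{Step 1: $T$ is non-degenerate.} Suppose that $T_0=T\cap T^\perp\ne0$. Let $j$ be maximal with $T_0\cap W^jV\ne0$, and let $Z$ be an irreducible $\kk$-submodule of this intersection.

For $z\in Z$ and $y\in V_+$, let $z'$ be the $V_+$-component of $Q(y)z$. It has three properties:
\begin{itemize}
\item it lies in $T$, by \eqref{into} and because $P(y)z\in Z$;
\item it lies in $T^\perp$, by \eqref{WT};
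\item it lies in $W^{j+1}V$, because this space is an $\s$-submodule.
\end{itemize}
By the choice of $j$ we get $z'=0$.

Let $\rho\colon V_+\to Z^*$ be the surjection given by the inner product. Equation \eqref{sym} now says that $P(y)\rho(y')=P(y')\rho(y)$. So $P(y)|_{Z^*}$ depends only on $\rho(y)$, and it defines an element of the first prolongation. This element vanishes by (P). But $\s$ acts non-trivially on $Z\subset V_+$, and hence $P_\s=0$. This is a contradiction.

\emph{Step 2: $T^\perp=0$.} By Step 1 we have an orthogonal decomposition $V=V^\s\oplus T\oplus T^\perp$ into $\kk$-modules. Let $X\in\s$ and $y\in V_+$, and compute the trace of $XQ(y)$ block by block.

The total trace is zero by \eqref{trw}. The diagonal block on $V^\s$ is zero because $XV^\s=0$, and the block on $T$ is zero by \eqref{WT}. By \eqref{into}, the diagonal block of $Q(y)$ on $T^\perp$ equals $-P(y)|_{T^\perp}$. Hence
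\[
\tr_{T^\perp}(XP(y))=0\qquad\text{for all }X\in\s .
\]
If $T^\perp\neq0$, this forces $P_\s=0$, which is again a contradiction.
\end{proof}

By \eqref{WT} we now have $\la WV_+,V_+\ra=0$. So $P$ itself is a weak curvature tensor on $V_+$.

\begin{lem}
The $\kk$-module $V_+$ is irreducible.
\end{lem}

\begin{proof}
Suppose $V_+=Z\oplus Z'$ is an orthogonal sum of non-zero submodules. By \eqref{weak}, $P(Z)$ annihilates $Z'$ and $P(Z')$ annihilates $Z$. Since $\s$ acts non-trivially on both summands, $P_\s=0$. So there is no such decomposition.

By complete reducibility, $V_+$ is then either irreducible or a sum $Z\oplus Z^*$ of two totally null irreducible submodules. In the second case \eqref{weak} gives $P(z)z'=P(z')z$ for $z,z'\in Z$, and likewise on $Z^*$. Condition (P) then gives $P_\s=0$ once more.
\end{proof}

We now write $E=V_+$. Since $WE\subset V^\s$, and since $W^\s$ preserves $E$, we have $W^\s E=0$. Together with \eqref{orbit} we also get $\p\subset V^\s\wedge E$.

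\begin{lem}\label{shape}
The module $\p$ has the form stated in {\rm(L)}.
\end{lem}

\begin{proof}
The map $\p\to E$, $w\mapsto wx$, is onto by Lemma \ref{full}. It is also injective. Indeed, suppose $w_0x=0$. Then \eqref{two} gives $\la w_0y,wx\ra=0$ for all $y\in V^\s$ and $w\in\p$. So $w_0V^\s=0$, and thus $w_0=0$.

Let $w_e\in\p$ be the element with $w_ex=e$. For $y\in V^\s$ define $\varphi_y\in\operatorname{End}(E)$ by $\varphi_ye=w_ey$. Then $\varphi_x=1$, and \eqref{two} reads
\[
\la\varphi_ye,\varphi_{y'}e'\ra=\la\varphi_ye',\varphi_{y'}e\ra .
\]
Taking $y'=x$ shows that each $\varphi_y$ is self-adjoint. The general case then shows that the $\varphi_y$ commute. Let $\mathcal A$ be the commutative algebra which they generate.

For $Y\in\g$ the element $[Y,w_e]$ lies in $\p$ and maps $x$ to $Ye-\varphi_{Yx}e$. Evaluating it on $y$ gives
\begin{equation}\label{der}
[Y|_E,\varphi_y]=\varphi_{Yy}-\varphi_y\varphi_{Yx}\in\mathcal A .
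\end{equation}
So $\g$ acts on $\mathcal A$ by derivations. The nilradical of $\mathcal A$ is stable under derivations. Its common kernel is therefore a non-zero $\g$-submodule of $E$, and so the nilradical is zero. A semisimple commutative real algebra has no non-zero derivations. Hence $\mathcal A$ commutes with $\g$, and by Schur's lemma it is a field.

Thus $\mathcal A=\R$, or $\mathcal A=\R[J]$ with $J$ self-adjoint and $J^2=-1$. The second case is impossible if $E$ is definite. Writing $\varphi_y=\la n,y\ra+\la n',y\ra J$ with $n,n'\in V^\s$, we obtain $w_e=n\wedge e+n'\wedge Je$.

Finally, \eqref{der} now says that $\varphi_{Yy}=\varphi_y\varphi_{Yx}$. Applying this twice gives $\varphi_{[Y,Y']y}=0$. So $[\g,\g]$ annihilates $n$ and $n'$.
\end{proof}

\begin{lem}\label{weakB}
For every $R\in K(\h)$, the operators $R_\g(V^\s,V^\s)$ annihilate $E$. The algebra $\h_E$ is a Berger algebra.
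\end{lem}

\begin{proof}
Let $y,y'\in V^\s$ and $e,e'\in E$. By \eqref{pair} and \eqref{orbit}, only the component of $R$ in $S^2\p$ contributes to $\la R(y,e)y',e'\ra$. Under the isomorphism $\p\cong E$ this component corresponds to a self-adjoint operator $q$ on $E$, and
\[
\la R(y,e)y',e'\ra=\la q\varphi_ye,\varphi_{y'}e'\ra .
\]
The Bianchi identity and $\la WE,E\ra=0$ then give
\[
R_\g(y,y')|_E=\varphi_{y'}\,q\,\varphi_y-\varphi_y\,q\,\varphi_{y'} .
\]
This is zero if $\mathcal A=\R$. Otherwise it is a multiple of $[J,q]$, which anticommutes with $J$. It also commutes with $J$, since it comes from $\g$. So it is zero in both cases.

Consequently $\h_E$ is spanned by the operators $R_\g(y,e)|_E$ with $y\in V$ and $e\in E$. For fixed $y$ these are the values of a weak curvature tensor on $E$, again because $\la WE,E\ra=0$. So $\h_E$ is an irreducible weak-Berger algebra, and Lemma \ref{indef} applies.
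\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An ideal without mixed curvature is of type (R) or (C), by Proposition \ref{unmixed}. An ideal with mixed curvature is of type (L), by Lemmas \ref{full}--\ref{weakB}. In that case $E$ is not invariant, because $0\neq\p E\subset V^\s$. The three types clearly exclude one another.

Let $\s'$ be another simple ideal acting non-trivially on $E$. Then $E\subset\s'V$.

If $\s$ is of type (R) or (C), then $E$ is an irreducible invariant subspace of $\s'V$. So $\s'$ is not of type (L). By the uniqueness shown in the proof of Proposition \ref{unmixed}, $\s'$ has the same $E$, and hence the same type.

Let $\s$ be of type (L). By Lemma \ref{weakB} we have $R_{\s'}(E,V)\ne0$ for some $R$. Suppose that $\s'$ were of type (R) or (C), with invariant subspace $E'$. Since $\bb_{\s'}\subset\Lambda^2E'$, the space $E'$ would pair non-trivially with $E$. Then $\s$ would act non-trivially on $E'$, so $E'\subset\s V=E$, and $E$ would be invariant. This is false. So $\s'$ is of type (L). The module $\s'V$ is then irreducible and contains $E$, so it equals $E$.
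\end{proof}

\section{Consequences}\label{cons}

\subsection{Perfect holonomy algebras}

\begin{de}\label{standard}
Consider the following data.
\begin{itemize}
\item An orthogonal sum $V=V_0\oplus E_1\oplus\dots\oplus E_r$ of spaces of arbitrary signature, and a totally null subspace $N\subset V_0$.
\item Semisimple irreducible holonomy algebras $\g_i\subset\so(E_i)$.
\item Vectors $n_i,n_i'\in N$, which may be zero. If $n_i'\ne0$, also a self-adjoint complex structure $J_i$ on $E_i$ commuting with $\g_i$.
\end{itemize}
Put $w_e=n_i\wedge e+n_i'\wedge J_ie$ for $e\in E_i$. The associated \emph{standard algebra} is
\[
\bigoplus_{i=1}^r\ \g_i\ltimes\{w_e\mid e\in E_i\}\ \subset\ \so(V).
\]
\end{de}

\begin{prop}\label{realise}
Every standard algebra is a holonomy algebra.
\end{prop}

\begin{proof}
After removing a flat factor we may assume that $V_0=N\oplus N^*$. Let $(M_i,g_i)$ be a small ball with an analytic metric whose holonomy algebra is $\g_i$.

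If $n_i'\neq0$, then $J_i$ extends to a parallel complex structure on $M_i$. In this case we let complex numbers act on $TM_i$ through $J_i$, and we take a holomorphic function $H_i$ on $M_i$. If $n_i'=0$, we take a real function $H_i$. Let $G_i$ be the gradient of $\re H_i$, and choose $H_i$ so that $\nabla G_i\ne0$.

Let $(u_a,v_a)$ be dual linear coordinates on $V_0$, with the $\partial_{v_a}$ spanning $N$. The one-form $\nu_i=n_i^\flat+\sqrt{-1}\,n_i'^\flat$ has the shape $\sum_a\nu_{ia}du_a$ with constant coefficients. On $V_0\times M_1\times\dots\times M_r$ consider the metric
\[
g=2\sum_adu_a\,dv_a+\sum_ig_i+\sum_{a,b}H_{ab}\,du_a\,du_b,
\qquad H_{ab}=\sum_i\re(H_i\nu_{ia}\nu_{ib}).
\]
The fields $U_a=\partial_{u_a}-\frac12\sum_bH_{ab}\partial_{v_b}$ and $\partial_{v_a}$ form a Witt frame of the orthogonal complement of $\bigoplus_i TM_i$. Let $\nabla^0$ be the connection which makes this frame parallel and which is the pulled-back Levi-Civita connection on each $TM_i$. Put
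\[
D=\nabla^0+A,\qquad A(Y)=-\tfrac12\sum_iw_{\nu_i(Y)G_i}.
\]
This connection is metric, and its holonomy lies in the standard algebra.

We check that it is torsion-free. The expression $A(U_a)U_b=-\frac12\sum_i\nu_{ia}\nu_{ib}G_i$ is symmetric in $a$ and $b$, and $[U_a,U_b]=0$. For a vector field $X$ on $M_i$ we have $A(X)=0$ and
\[
A(U_a)X=\tfrac12\sum_b\re\bigl(\nu_{ia}\nu_{ib}\,dH_i(X)\bigr)\partial_{v_b}=[U_a,X].
\]
The remaining components of the torsion vanish trivially. So $D$ is the Levi-Civita connection of $g$.

Loops in the factor $M_i$ show that the holonomy algebra contains $\g_i$. It also contains $R(X,U_a)=-\frac12w_{\nu_{ia}\nabla_XG_i}$. If $\nu_i\ne0$, one of these elements is non-zero. Since $E_i$ is irreducible, the holonomy algebra then contains all $w_e$ with $e\in E_i$.
\end{proof}

\begin{theo}\label{perfect}
Let $\h\subset\so(V)$ be a perfect Lie algebra with abelian radical which satisfies {\rm(P)}. Suppose that $\h$ acts trivially on each of its minimal invariant totally null subspaces. Then the following are equivalent:
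\begin{enumerate}
\item $\h$ is a holonomy algebra;
\item $\h$ is a Berger algebra;
\item $\h$ is a standard algebra.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{realise} it remains to show that (2) implies (3). A perfect linear Lie algebra is algebraic, and its radical consists of nilpotent endomorphisms. So $\h=\g\ltimes W$ with $\g$ semisimple, and $W=[\g,W]$ because $\h$ is perfect and $W$ is abelian.

The last hypothesis excludes type (C). By Theorem \ref{main} we get $\g=\bigoplus\g_i$, where $\g_i$ is an irreducible Berger algebra on a non-degenerate subspace $E_i$ and acts trivially on $E_i^\perp$. Moreover $W$ is spanned by the elements $w_e$, $e\in E_i$, and the vectors $n_i,n_i'$ lie in $V_0=V^\g$.

It remains to see that these vectors span a totally null space. For $y\in V_0$ put $\varphi^i_y=\la n_i,y\ra+\la n_i',y\ra J_i$. For $e\in E_i$ and $e',z\in E_j$ we have
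\[
w_ew_{e'}z=-\bigl(\la e',z\ra\,\varphi^i_{n_j}+\la J_je',z\ra\,\varphi^i_{n_j'}\bigr)e .
\]
Since $W$ is abelian, this equals $w_{e'}w_ez$.

If $i\ne j$, then $w_{e'}w_ez=0$. If $i=j$, choose $e$ and $e'$ linearly independent over $\R[J_i]$, or over $\R$ if there is no $J_i$. The two sides are multiples of $e$ and of $e'$ respectively, so both vanish. In either case, varying $z$ gives $\varphi^i_{n_j}=\varphi^i_{n_j'}=0$, as required.
\end{proof}

\begin{ex}
Let $\dim N=k\ge2$ and $V_0=N\oplus N^*$. Take $r\ge k+1$ semisimple irreducible Riemannian holonomy algebras, and take points $[n_1],\dots,[n_r]$ in general position in the projective space of $N$.

The resulting holonomy algebra has index $k$ and is indecomposable. Indeed, in an invariant orthogonal splitting each ideal $\g_i\ltimes(n_i\wedge E_i)$ acts on a single summand. By general position this is the same summand for all $i$. The other summand is then contained in $N$, so it is zero.

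Up to permutations, the projective class of the configuration is an invariant of the conjugacy class. So one abstract Lie algebra has a family of inequivalent holonomy representations depending on $(k-1)(r-k-1)$ parameters.
\end{ex}

\subsection{Euclidean motion algebras}

For a compact Levi factor we can also treat type (C). Let $\kk\subset\so(A)$ be a semisimple irreducible Riemannian holonomy algebra. Its \emph{tangent algebra} is
\[
\kk\ltimes\kk'\subset\so(A\oplus A^*),
\]
where $\kk$ acts in the natural way and $\kk'\subset\Lambda^2A$ is a second copy of $\kk$, mapping $A^*$ to $A$. If $M$ is a Riemannian manifold with holonomy algebra $\kk$, then this is the holonomy algebra of the complete lift of its metric to $TM$, by a theorem of Yano and Kobayashi \cite{YK}.

\begin{theo}\label{compact}
Let $\g$ be a compact semisimple Lie algebra, and let $W$ be a real $\g$-module without trivial summand. Assume that
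\begin{description}
\item[(H)] for no simple ideal $\s$ of $\g$ does $\s W$ contain the adjoint module $\s$ as a proper submodule.
\end{description}
Let $\h\subset\so(p,q)$ be any subalgebra isomorphic to $\g\ltimes W$. Then the following are equivalent:
\begin{enumerate}
\item $\h$ is a holonomy algebra;
\item $\h$ is a Berger algebra;
\item $\h$ is an orthogonal direct sum of tangent algebras and of a standard algebra in which all $E_i$ are definite.
\end{enumerate}
\end{theo}

\begin{proof}
Again we only have to show that (2) implies (3). The algebra $\h$ is perfect, so it is its own hull, and $W$ is its unipotent radical. Condition (P) holds because $\g$ is compact.

Let $E$ be the null subspace belonging to an ideal of type (C). Let $\g_E$ be the sum of the simple ideals acting non-trivially on $E$. By Theorem \ref{main} they are all of type (C), with this same $E$. They form an irreducible Berger algebra on $E^*$ which preserves a Euclidean inner product. So $\g_E$ is a Riemannian holonomy algebra there.

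Put $\bb_E=\sum_{\s\subset\g_E}\bb_\s\subset W\cap\Lambda^2E$. This space is spanned by the two-forms which occur as components of the curvature tensors induced on $E^*$. These tensors have the pair symmetry with respect to the Euclidean product, and their values span $\g_E$. Hence $\bb_E$ is the copy $\g_E'$ of $\g_E$ in $\Lambda^2E$. By (H) we get $[\g_E,W]=\bb_E$.

Now $W=\sum_\s[\s,W]$. For a simple ideal $\s\not\subset\g_E$ there are three possibilities: $[\s,W]$ is zero, or it equals $n\wedge E'$ with $\g n=0$, or it lies in $\Lambda^2E'$. Here $E'$ is the subspace belonging to $\s$. By the last statement of Theorem \ref{main}, $\g_E$ annihilates $E'$.

Choose a $\g$-invariant totally null subspace $E^*$ dual to $E$. By the previous paragraph, $[\s,W]$ annihilates $E\oplus E^*$ for every $\s\not\subset\g_E$. So $E\oplus E^*$ is non-degenerate and $\h$-invariant, and $\h$ acts on it as the tangent algebra $\g_E\ltimes\bb_E$. By \eqref{split} this algebra splits off as a direct summand of $\h$.

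After removing all such summands we are left with a Berger algebra without ideals of type (C). Theorem \ref{perfect} applies to it. The spaces $E_i$ are definite, since they are non-degenerate irreducible modules of a compact algebra.
\end{proof}

\begin{cor}\label{motion}
Let $\g\subset\so(n)$ be semisimple, without non-zero invariant vectors, and suppose that $W=\R^n$ satisfies {\rm(H)}. Then $\g\ltimes\R^n$ is isomorphic to a pseudo-Riemannian holonomy algebra if and only if $\g\subset\so(n)$ is a Riemannian holonomy algebra.
\end{cor}

\begin{proof}
Suppose it is isomorphic to a holonomy algebra, and apply Theorem \ref{compact}. As $W$ is faithful, all $n_i$ are non-zero. Hence $W$ is the sum of the holonomy modules $E_i$ and of the adjoint modules of the ideals $\g_E$, and each simple ideal acts on only one of these summands. Adjoint modules are the holonomy modules of compact Lie groups. So $\g$ is the holonomy algebra of a Riemannian product.

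The converse is Proposition \ref{realise} with $\dim N=1$, which is the well-known Lorentzian construction.
\end{proof}

An irreducible module satisfies (H), so this proves Theorem \ref{abstract}. For example, let $W$ be a non-trivial irreducible real $\mathfrak{su}(2)$-module. Then $\mathfrak{su}(2)\ltimes W$ is a holonomy algebra, in some signature, only for $\dim W=3,4,5$. In particular the ten-dimensional Lie algebra $\so(3)\ltimes\R^7$ is not the holonomy algebra of any pseudo-Riemannian manifold. By contrast, $\so(3)\subset\so(7)$ does occur as a screen algebra in index two \cite{G2}.

\begin{rem}
Condition (H) cannot simply be dropped from Theorem \ref{compact}. For $A=\R^7$ consider $\g_2\ltimes\Lambda^2A\subset\so(A\oplus A^*)$. Its curvature tensors include those of the tangent algebra of $\g_2$. They also include all algebraic curvature tensors in $S^2\Lambda^2A$. So it is a Berger algebra, but it is not of the form (3).
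\end{rem}

For non-compact Levi factors, Theorem \ref{main} still leaves only finitely many possibilities.

\begin{cor}
Let $\g$ be a real semisimple Lie algebra without ideals $\mathfrak{sl}(m,\mathbb K)$ or $\mathfrak{sp}(2m,\mathbb K)$, $\mathbb K=\R,\C$. Let $W$ be a faithful irreducible module such that $\g\ltimes W$ is isomorphic to a pseudo-Riemannian holonomy algebra. Then one of the following holds:
\begin{enumerate}
\item $\g\subset\so(W)$ is an irreducible holonomy algebra, for some invariant inner product on $W$;
\item $W$ is a submodule of $\Lambda^2E$, where $\g\subset\mathfrak{gl}(E^*)$ is an irreducible Berger algebra.
\end{enumerate}
In particular, for a given $\g$ only finitely many $W$ occur.
\end{cor}

\begin{proof}
The algebra is perfect and satisfies (P). For every simple ideal $\s$ we have $[\s,W]=W$, so type (R) does not occur. In type (L) we have $W\cong E$. In type (C) the non-zero submodule $W\cap\Lambda^2E$ is all of $W$.

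For the last claim, let $\g\subset\mathfrak{gl}(Z)$ be an irreducible Berger algebra. The Bianchi identity gives $R(x,y)Z\subset\g x+\g y$. So $\g$ is spanned by operators of rank at most $2\dim\g$, and $\dim Z=\dim\g Z\le2(\dim\g)^2$. A semisimple Lie algebra has only finitely many modules of bounded dimension.
\end{proof}

\end{document}
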